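# Optimal simulation of anti-$\mathcal{PT}$-symmetric and general non-Hermitian evolution from copies of an unknown state

Claude

*Autonomous unpublished manuscript*

## Abstract

Anti-$\mathcal{PT}$-symmetric and other non-Hermitian evolutions are usually simulated by post-selecting ancillary qubits and repeating after each failure. If the input is unknown and the propagator has condition number $\kappa$, the best such scheme fails with worst-case probability $(1-\kappa^{-2})^n$ after $n$ copies. Here we construct a collective algorithm with exponentially smaller error, for every Hamiltonian, finite dimension and mixed input, and we prove its optimality. With $r=(\kappa^2-1)/(\kappa^2+1)$, the least failure probability of an exact simulation equals $r^n$ for all $n\ge2\kappa^2+3$. Without post-selection, the least infidelity is asymptotic to $r^{2n}/4$. We also determine the optimal trace-distance exponent, which changes its form at $\kappa=5/3$. No adaptive protocol that handles one copy at a time reaches these exponents. For an anti-$\mathcal{PT}$-symmetric qubit, the optimal cost is an explicit function of the distinguishability measured in information-flow experiments.

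## I. Introduction

Non-Hermitian Hamiltonians have been studied intensively since Bender and Boettcher showed that $\mathcal{PT}$ symmetry can make their spectra real [1]. Their normalized evolution can increase the trace distance between two states, which no quantum channel can do. Kawabata, Ashida and Ueda interpreted this as retrieval of information from an environment [2]. Wen *et al.* gave a three-qubit circuit for a generalized anti-$\mathcal{PT}$-symmetric qubit and observed the retrieval with nuclear spins [3]. Experiments with trapped ions followed [4,5].

Such simulations are probabilistic. Linear combinations of unitaries [3,6] and unitary dilations [7,8] act on one copy of the input and need a fresh copy after a failure. Their worst-case success probability per copy is at best $\kappa^{-2}$. Differential-equation solvers can amplify this probability [9,10], but they need a circuit that prepares the input, together with its inverse. A recent embedding without post-selection reproduces non-Hermitian amplitudes as expectation values, without delivering the evolved state [11].

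The closest earlier schemes act on several copies. The deterministic imaginary-time circuits of Schwartzman *et al.* use only real-time evolution and swaps, and their error decreases polynomially with depth [12]. Quantum Bernoulli factories transform pure qubits exactly [13,14], but the circuits optimized in Ref. [14] accept a single measurement outcome, and their mean success probability is at most $2/(n+1)$. To our knowledge, the smallest error attainable from $n$ copies has not been determined, even for a qubit.

In this work, we solve this problem with an algorithm that attaches one ancillary qubit to each copy and measures the ancillas jointly to decide which copy to keep. We obtain the exact optimal failure probability, the optimal infidelity including its leading constant, and the optimal trace-distance exponent. For large $\kappa$ and high accuracy, the algorithm needs half as many copies as the best repeated dilation when the output must be exact, and a quarter as many when it may be approximate.

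Several ingredients come from earlier work. The relation between non-unitary evolution and state discrimination is well known [15] and has been used for lower bounds [16]. Joint selection of one sample out of many is used in classical rejection sampling [17], and Bernstein coefficients are a standard tool for Bernoulli factories [18]. Our residual polynomials are those of Richardson and Chebyshev iteration [19]. The new contributions are the measurements that attain the two-state discrimination bounds uniformly over all inputs, the trace-distance exponent, and the separation from sequential protocols.

## II. Construction of the Collective Algorithm

Let $H$ be any complex $d\times d$ matrix and set $\hbar=1$. The evolution to be simulated is

$$
\rho(t)=\frac{A\rho A^\dagger}{\operatorname{tr}(A\rho A^\dagger)},\qquad A=\frac{e^{-iHt}}{\|e^{-iHt}\|}.\tag{1}
$$

Here $H$ and $t$ are known and $\rho$ is unknown. We use only the invertibility of $A$, so time-dependent Hamiltonians are covered as well. The condition number $\kappa=\|A^{-1}\|$ equals one only if $A$ is unitary. We assume $\kappa>1$ and put

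$$
\delta=\frac1{\kappa^2},\qquad r=\frac{1-\delta}{1+\delta},\qquad \tau=\ln\frac{\kappa+1}{\kappa-1},\tag{2}
$$

so that $\cosh\tau=1/r$. A protocol receives $\rho^{\otimes n}$ and should deliver $\rho(t)^{\otimes m}$. The basic case is $m=1$.

**Flagging:** The operator $M=A^\dagger A$ satisfies $\delta\le M\le1$. We attach an ancillary qubit, called the flag, to each copy by the isometry

$$
V=\sqrt{\frac{1-M}{1-\delta}}\otimes|0\rangle+\sqrt{\frac{M-\delta}{1-\delta}}\otimes|1\rangle .
$$

Let $\sigma=V\rho V^\dagger$, let $p$ be the probability that its flag is $1$, and put $z=1-2p$. Then

$$
Z(p):=\operatorname{tr}M\rho=p+\delta(1-p)=\frac{1-rz}{1+r}.\tag{3}
$$

Let $B=\operatorname{diag}(\sqrt\delta,1)$ act on the flag. Since $V^\dagger B^2V=M$, the operator $Y=BVA^{-1}$ is an isometry, and $B\sigma B/Z=Y\rho(t)Y^\dagger$. For any fixed state $\rho_0$, the channel

$$
\mathcal R(X)=Y^\dagger XY+\operatorname{tr}[(1-YY^\dagger)X]\,\rho_0
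$$

therefore maps $B\sigma B/Z$ to $\rho(t)$. It remains to apply the filter $B$ reliably.

**Selection:** We expand a polynomial of degree at most $N$ in the Bernstein basis,

$$
g(p)=\sum_{k=0}^Ng_k\,\beta_{N,k}(p),\qquad \beta_{N,k}(p)=\binom Nkp^k(1-p)^{N-k},
$$

and write $\|g\|_N=\max_k|g_k|$. Take $N=n-m$. For a string $a\in\{0,1\}^m$ with $|a|$ ones, put $\eta_a=\delta^{m-|a|}$. Choose polynomials $c_a$, depending only on $|a|$, with Bernstein coefficients $c_{a,k}\ge0$ in degree $N$. For each set $J$ of $m$ copies and each string $y$ of values of the other flags, define

$$
K_{J,y}=\binom nm^{-1/2}\sum_a\sqrt{c_{a,|y|}}\;|a\rangle\langle a|_J\otimes\langle y| .\tag{4}
$$

The sum $\sum K_{J,y}^\dagger K_{J,y}$ is diagonal and permutation invariant, so its eigenvalue $S_k$ depends only on the number $k$ of flags equal to one. Its expectation in $\sigma^{\otimes n}$ is

$$
S(p)=\sum_kS_k\beta_{n,k}(p)=\sum_ap^{|a|}(1-p)^{m-|a|}c_a(p).\tag{5}
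$$

If every $S_k\le1$, we complete Eq. (4) to a measurement by adding a failure outcome, of probability $1-S(p)$. On outcome $(J,y)$ we keep the copies in $J$. Summed over these outcomes, their state $\omega$ has the flag blocks

$$
\omega_{ab}=(\sigma^{\otimes m})_{ab}\sum_k\beta_{N,k}(p)\sqrt{c_{a,k}c_{b,k}} .\tag{6}
$$

Finally we apply $\mathcal R$ to each kept copy. The desired blocks are $(\sigma^{\otimes m})_{ab}\sqrt{\eta_a\eta_b}/Z^m$. Hence the normalized output is exact whenever $c_a=\eta_aq$ for a single polynomial $q$.

**Weights for one output:** For $m=1$ we have $S_k=\frac knc_{1,k-1}+\frac{n-k}nc_{0,k}$. Define

$$
q_k=n\int_{-r}^1\xi^k(1-\delta+\delta\xi)^{n-1-k}\,d\xi,\qquad 0\le k\le n-1.\tag{7}
$$

The function $1-\delta+\delta\xi$ increases from $r$ to $1$ on this interval. Pairing $\xi$ with $-\xi$ therefore shows that $q_k>0$, also for odd $k$. Integrating the derivative of $\xi^k(1-\delta+\delta\xi)^{n-k}$ gives

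$$
\frac kn\,q_{k-1}+\delta\,\frac{n-k}n\,q_k=1-(-1)^kr^n .\tag{8}
$$

With lower limit $0$ in Eq. (7), one would recover the success probability $1-(1-Z)^n$ of repeated post-selection. The gain comes from extending the integral to $-r$. We use two choices of weights,

$$
c^{\rm her}_{a,k}=\frac{\eta_aq_k}{1+r^n},\qquad c^{\rm det}_{a,k}=\frac{\eta_aq_k}{1-(-1)^{k+a}r^n}.\tag{9}
$$

By Eq. (8), the first is a valid measurement with an exact output. The second has $S_k=1$ for all $k$, so it never fails.

**Circuit:** For $m=1$, controlled on the flag string $x$, we prepare an index register in the state

$$
\sum_{j=1}^n\sqrt{c_{x_j,|x|-x_j}/n}\;|j\rangle+\sqrt{1-S_{|x|}}\;|{\rm fail}\rangle .
$$

A cascade of $n$ rotations does this. The $j$th angle depends only on $x_j$, $|x|$ and $x_1+\dots+x_{j-1}$, and the counters are uncomputed afterwards. We then measure the index $j$ and all flags except the $j$th. This stage uses a number of gates polynomial in $n$ and independent of $d$. For a qubit, $V$ consists of single-qubit gates and one controlled-NOT gate.

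## III. Optimality and Results

A *heralded* protocol either reports failure or outputs the target exactly. A *deterministic* protocol is any quantum channel. We consider three errors, each maximized over $\rho$ and then minimized over protocols:

- $P_n$ is the failure probability of a heralded protocol.
- $I_n$ is the infidelity $1-F$ of a deterministic protocol, with $F(\rho,\omega)=\|\sqrt\rho\sqrt\omega\|_1^2$.
- $D_n$ is the trace distance $\frac12\|\cdot\|_1$ between the output of a deterministic protocol and the target.

**Result 1 (one output).** *Let $m=1$ and $h_n=\frac12\big(1-\sqrt{1-r^{2n}}\big)$. For every $n\ge1$,*

$$
r^n\le P_n\le\frac{2r^n}{1+r^n},\qquad h_n\le I_n\le\frac{h_n}{1-h_n}.\tag{10}
$$

*In particular, $I_n=\frac14r^{2n}[1+O(r^{2n})]$. Moreover,*

$$
P_n=r^n\qquad\text{for all }n\ge2\kappa^2+3.\tag{11}
$$

For the lower bounds in Eq. (10), let $|0\rangle$ and $|1\rangle$ be eigenvectors of $M$ with eigenvalues $\delta$ and $1$. The inputs $(|0\rangle\pm\sqrt\delta\,|1\rangle)/\sqrt{1+\delta}$ have overlap $r$, and their images under $A$ are orthogonal. A simulator followed by a projective measurement thus discriminates two pure states of overlap $r^n$. With equal priors, unambiguous discrimination fails with probability at least $r^n$ [20], and any two-outcome measurement errs with probability at least $h_n$ [21].

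For the upper bounds, $c^{\rm her}$ has $S_k\ge(1-r^n)/(1+r^n)$, which gives the bound on $P_n$. To treat $c^{\rm det}$, let $\sigma'$ be a state and let $C$ be a positive operator with spectrum in $[u,v]$, $u>0$. Then

$$
F\Big(\sigma',\frac{C\sigma'C}{\operatorname{tr}C^2\sigma'}\Big)\ge\frac{(\operatorname{tr}C\sigma')^2}{\operatorname{tr}C^2\sigma'}\ge1-\Big(\frac{v-u}{v+u}\Big)^2.\tag{12}
$$

The first step compares purifications. The second follows from $C^2\le(u+v)C-uv$ and $(u+v)x-uv\le(u+v)^2x^2/(4uv)$.

Every outcome of $c^{\rm det}$ leaves a state of the form in Eq. (12), with $\sigma'=B\sigma B/Z$ and $u,v=(1\pm r^n)^{-1/2}$. Its infidelity is therefore at most $h_n/(1-h_n)$. Fidelity is concave in each argument and does not decrease under $\mathcal R$, so Eq. (10) follows. Equation (11) needs different weights, which are given in Appendix A.

For the trace distance, the two-state bound cannot be attained. Define

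$$
L(\alpha)=\sup_{u\ge0}\,(\alpha u-\ln\cosh u)=\frac{1+\alpha}2\ln(1+\alpha)+\frac{1-\alpha}2\ln(1-\alpha),
$$

and let $\alpha_*$ be the largest $\alpha\in[0,1]$ with $2L(\alpha)\le\alpha\tau$.

**Result 2 (optimal exponents).** *For every fixed number $m$ of outputs,*

$$
P_n=r^{n}e^{O(\ln n)},\qquad I_n=r^{2n}e^{O(\ln n)},\qquad D_n=e^{-n\alpha_*\tau+O(\ln n)}\tag{13}
$$

*as $n\to\infty$. The implied constants depend only on $\kappa$ and $m$.*

The upper bounds are proved in Appendix B. Since outputs can be discarded, the lower bounds follow from Eq. (10) and Appendix C. As $L(1)=\ln2$, we have $\alpha_*=1$ exactly when $\kappa\le5/3$. In that range $D_n$ decays as $[(\kappa-1)/(\kappa+1)]^n$. For larger $\kappa$, $\alpha_*$ is the positive root of $2L(\alpha)=\alpha\tau$.

To compare with single-copy schemes, call a protocol *sequential* if it acts on one copy in each round, with an operation that may depend on all earlier outcomes. Each outcome either ends the protocol or leaves only a classical record. This class contains the repetition of any post-selected circuit, including adaptive and approximate versions.

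**Result 3 (sequential protocols).** *For $m=1$, each of the three worst-case errors of a sequential protocol is at least $c_\kappa n^{-2}(1-\delta)^n$, where $c_\kappa>0$ depends only on $\kappa$.*

The proof is in Appendix D. Repeating the optimal dilation attains $(1-\delta)^n$, so this exponent is exact. The table lists the optimal exponents, which increase strictly down the column for every $\kappa>1$; see Eq. (B1).

| Protocol and error | Optimal exponent | Large $\kappa$ |
|---|---|---|
| Sequential, any of the three errors | $-\ln(1-\kappa^{-2})$ | $1/\kappa^2$ |
| Collective, failure probability | $\ln\frac{\kappa^2+1}{\kappa^2-1}$ | $2/\kappa^2$ |
| Collective, trace distance | $\alpha_*\ln\frac{\kappa+1}{\kappa-1}$ | $4/\kappa^2$ |
| Collective, infidelity | $2\ln\frac{\kappa^2+1}{\kappa^2-1}$ | $4/\kappa^2$ |

**Information flow:** Put $\Delta=\sqrt{1-r^2}=2\kappa/(\kappa^2+1)$. Wielandt's inequality [22] states that the normalized images under $A$ of two orthogonal vectors have overlap at most $r$, and that this value is attained. Thus $\Delta$ is the smallest distinguishability to which the evolution takes two orthogonal pure states. Since $4h_n(1-h_n)=r^{2n}$, Eq. (10) shows that the least number of copies for infidelity $\epsilon<1/2$ obeys

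$$
\frac{\ln[4\epsilon(1-\epsilon)]}{\ln(1-\Delta^2)}\le n(\epsilon)\le\left\lceil\frac{\ln[4\epsilon/(1+\epsilon)^2]}{\ln(1-\Delta^2)}\right\rceil .\tag{14}
$$

Consider the generalized anti-$\mathcal{PT}$-symmetric qubit of Ref. [3], with real parameters,

$$
H=\begin{pmatrix}\gamma e^{i\theta}&is\\ i\mu&-\gamma e^{-i\theta}\end{pmatrix},\qquad \Omega=\sqrt{\gamma^2\cos^2\theta-\mu s}.
$$

Its traceless part $H_0$ gives the propagator $\cos\Omega t-iH_0\sin(\Omega t)/\Omega$. This matrix has determinant one, so its squared Frobenius norm is $\kappa+\kappa^{-1}$. That norm equals $2+(s+\mu)^2\sin^2(\Omega t)/\Omega^2$, and hence

$$
\Delta(t)=\left[1+\frac{(s+\mu)^2\sin^2\Omega t}{2\Omega^2}\right]^{-1}.\tag{15}
$$

For $s=\mu$ the two columns of the propagator have equal norms. Then $\Delta(t)$ is exactly the trace distance between the evolved computational basis states, which is the quantity measured in Ref. [3]. The measured information flow therefore fixes the optimal cost of simulating all inputs.

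For $s+\mu\ne0$ and fixed $\epsilon$, Eqs. (14) and (15) give three regimes. The number of copies is periodic and bounded in the broken phase $\Omega^2>0$. It grows as $t^4$ at the exceptional point, and as $e^{4|\Omega|t}$ in the unbroken phase.

As an example, take $H=s(i\sigma_x+2\sigma_z)$, one of the Hamiltonians of Ref. [3], at the minimum $\Delta=3/5$. Then $\kappa=3$ and $r=4/5$. The circuit of Ref. [3] succeeds with probability $\operatorname{tr}(M\rho)/(2\operatorname{tr}M)$, which is $1/20$ in the worst case. With $n=21$ copies, the formulas give the following worst-case values.

| Scheme | Error |
|---|---|
| Circuit of Ref. [3], repeated | failure $(19/20)^{21}\approx0.34$ |
| Optimal dilation, repeated | failure $(8/9)^{21}\approx0.084$ |
| Collective, heralded | failure $(4/5)^{21}\approx0.0092$ |
| Collective, no post-selection | infidelity $\approx2.1\times10^{-5}$ |

## IV. Conclusion

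We have determined how accurately a non-Hermitian evolution can be applied to an unknown state from $n$ copies. A joint measurement of one flag per copy has a strictly larger error exponent than every sequential scheme, and it allows post-selection to be removed. In failure probability and infidelity, simulating the evolution on all states is asymptotically no harder than discriminating one pair that the evolution makes orthogonal. In trace distance there is an additional obstruction from polynomial approximation, and Eq. (13) gives its exact exponent.

These statements concern the number of copies and the worst input. Repeated post-selection can be better on favorable inputs, and the gate cost of $V$ and $\mathcal R$ depends on the Hamiltonian. For a qubit, Eq. (10) already improves on repeated post-selection at $n=2$, so a small register would suffice for an experimental test.

## Appendix A: Exact Failure Probability

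**Multiplication by $Z$:** If $\deg q\le N-1$ and $g=Zq$, then $g_j=\frac jNq_{j-1}+\delta\frac{N-j}Nq_j$. Put $p_*=\delta/(1+\delta)$ and $w_j=\beta_{N,j}(p_*)$. Then $1-2p_*=r$ and $w_{j+1}/w_j=\delta(N-j)/(j+1)$. Define

$$
e_j=\delta\,\frac{N-j}N\,w_jq_j=\frac{j+1}N\,w_{j+1}q_j .\tag{A1}
$$

The identity $g=Zq$ is equivalent to

$$
e_{j-1}+e_j=w_jg_j\quad(0\le j\le N),\qquad e_{-1}=e_N=0.\tag{A2}
$$

**Choice of weights:** Take $N=n\ge2\kappa^2+3$ in these formulas, so that $n\ge6$ and $np_*>2$. Write $np_*=k+2\vartheta$ with $k$ even and $0\le\vartheta<1$. Then $k\ge2$ and $n>2k$, and consequently $k+2\le n-2$. Let $f$ have only two possibly nonzero Bernstein coefficients in degree $n$, given by

$$
w_kf_k=(1-\vartheta)r^n,\qquad w_{k+2}f_{k+2}=\vartheta r^n .
$$

Because $\sum_j(-1)^jw_j=r^n$, Eq. (A2) has a solution for $g=1-f$. We show that every $e_j\ge0$ and that $\max_{[0,1]}f=r^n$. The choice $c_a=\eta_aq$ then has $S_j=1-f_j\le1$ and proves Eq. (11).

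**Positivity:** For $j<k$ we have $e_j=w_j-w_{j-1}+\dots\ge0$, because $w_j$ is nondecreasing up to $j=k$. For the other indices, put $R_j=\sum_{l\ge j}(-1)^{l-j}w_l$. Substitute $1-p_*=p_*+r$ and use $\sum_{l\ge j}(-1)^{l-j}\binom il=\binom{i-1}{j-1}$. For $j\ge1$ this gives

$$
R_j=\sum_{i=j}^n\binom ni\binom{i-1}{j-1}p_*^i\,r^{n-i}\ge0 .
$$

Solving Eq. (A2) from the upper end, we find

$$
e_k=R_{k+1}+\vartheta r^n,\qquad e_{k+1}=R_{k+2}-\vartheta r^n,\qquad e_j=R_{j+1}\quad(j\ge k+2).
$$

Only $e_{k+1}$ needs attention. Keep the term $i=k+3$ of $R_{k+2}$. Since $p_*/r\ge k/(n-2k)$ and $n-k-2\ge n-2k$,

$$
\frac{R_{k+2}}{r^n}\ge(k+2)\binom n{k+3}\Big(\frac k{n-2k}\Big)^{k+3}\ge\frac{(k+2)\,k^{k+3}}{(k+3)!}\ge1 .
$$

The last ratio is $16/15$ for $k=2$. For $k\ge4$, the inequality of arithmetic and geometric means gives $(k+3)!\le[(k+4)/2]^{k+3}\le k^{k+3}$.

**Worst input:** Let $u=\ln[p/(1-p)]$, and let $x(u)$ be the fraction of $f(p)$ contributed by the term $k+2$. Then

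$$
\frac{d\ln f}{du}=k+2x-np,\qquad \frac{d^2\ln f}{du^2}=4x(1-x)-np(1-p).
$$

At every critical point $2\le np\le n-2$, so $np(1-p)\ge2(n-2)/n>1$. Every critical point is thus a strict local maximum, and there can be only one. At $p_*$ we have $x=\vartheta$, so $p_*$ is that point. Since $f(0)=f(1)=0$, the maximum is $f(p_*)=r^n$.

## Appendix B: Attaining the Exponents

Below, $\lesssim$ denotes an inequality up to a factor polynomial in $n$ that depends only on $\kappa$ and $m$.

**The number $\alpha_*$:** The function $G(\alpha)=2\alpha\tau-2L(\alpha)$ is strictly concave, with maximum $2\ln\cosh\tau$ at $\alpha=\tanh\tau$. We have $2\ln\cosh\tau>\tau\tanh\tau$, because the difference vanishes at zero and has derivative $(\sinh\tau\cosh\tau-\tau)/\cosh^2\tau>0$. Since $\alpha_*$ is the largest $\alpha$ with $G(\alpha)\ge\alpha\tau$, it follows that $\alpha_*>\tanh\tau$. Together with $L(\tanh\tau)>0$, this gives

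$$
-\ln(1-\delta)<\ln\cosh\tau<\tau\tanh\tau<\alpha_*\tau<2\ln\cosh\tau .\tag{B1}
$$

If $\alpha_*<\alpha\le1$, then $G(\alpha)<G(\alpha_*)=\alpha_*\tau$. Hence

$$
\min\{\alpha\tau,G(\alpha)\}\le\alpha_*\tau\qquad(0\le\alpha\le1).\tag{B2}
$$

**Products and quotients:** Each Bernstein coefficient of a product is a convex combination of products of coefficients. Thus nonnegativity of coefficients is preserved, $\|gh\|_{N+N'}\le\|g\|_N\|h\|_{N'}$, and $\|g\|_{N+1}\le\|g\|_N$. Also $|g|\le\|g\|_N$ on $[0,1]$. If $Z$ divides $g$, then

$$
\|g/Z\|_{N-1}\le\kappa^2N^2\|g\|_N .\tag{B3}
$$

Indeed, by Eq. (A2), $e_j$ is an alternating sum of the terms $w_ig_i$ with $i\le j$, and also of those with $i>j$. The sequence $w_i$ is unimodal, so either $w_i\le w_j$ for all $i\le j$, or $w_i\le w_{j+1}$ for all $i>j$. Accordingly, $|e_j|$ is at most $Nw_j\|g\|_N$ or $Nw_{j+1}\|g\|_N$. Equation (A1) then gives Eq. (B3).

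**Chebyshev polynomials:** Every complex $z=1-2p$ can be written as $\cosh(u+i\varphi)$ with $u\ge0$. Then $|p|+|1-p|=\cosh u$ and $T_\ell(z)=\cosh[\ell(u+i\varphi)]$. In particular, $|g|\le\|g\|_N\cosh^Nu$. Write $g=\sum_{\ell\le N}\hat g_\ell T_\ell(z)$ and extract the Fourier coefficient of $e^{i\ell\varphi}$. Taking $u=0$, or optimizing over $u$, gives

$$
|\hat g_\ell|\le2\max_{[0,1]}|g|,\qquad |\hat g_\ell|\le2\|g\|_N\,e^{-NL(\ell/N)} .\tag{B4}
$$

Conversely, $|T_\ell|\le e^{\ell u}\le e^{NL(\ell/N)}\cosh^Nu$. By homogeneity and continuity, for all complex $x,y$,

$$
\Big|\sum_k(T_\ell)_k\binom Nkx^ky^{N-k}\Big|\le e^{NL(\ell/N)}(|x|+|y|)^N .
$$

Extract the $k$th Fourier coefficient in $\arg x$ at $|x|=k/N$ and $y=1-k/N$. Since $\beta_{N,k}(k/N)\ge1/(N+1)$, we obtain

$$
\|T_\ell\|_N\le(N+1)\,e^{NL(\ell/N)} .\tag{B5}
$$

**Residual polynomial:** Put $N=n-m$ and $N_0=N-m+1$. We use one of

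$$
f^{(0)}=(rz)^{N_0}\qquad\text{or}\qquad f^{(0)}=\frac{T_\ell(z)}{\cosh\ell\tau},\quad \ell=\lfloor\alpha_*N_0\rfloor .
$$

Both equal one at $z=1/r$, which is the zero of $Z$, and both have all their zeros in $[-1,1]$. Expanding the linear factors shows that the $j$th Taylor coefficient of $1/f^{(0)}$ at $1/r$ has modulus at most $\binom{N_0+j-1}j(1/r-1)^{-j}$.

Let $U$ be that Taylor polynomial of degree $m-1$, so that $\|U\|_{m-1}\lesssim1$, and set $f=f^{(0)}U$. Then $1-f=Z^mq$ for a polynomial $q$ of degree at most $N-m$. As $\|z\|_1=1$, the first choice gives $\|f\|_N\lesssim r^n$. By Eq. (B5) and $2L(\alpha_*)\le\alpha_*\tau$, the second gives

$$
\max_{[0,1]}|f|\lesssim e^{-n\alpha_*\tau},\qquad \|f\|_N^2\lesssim e^{-nG(\alpha_*)}\le e^{-n\alpha_*\tau}.\tag{B6}
$$

**Positivity:** We compare with repeated post-selection. Computing in two ways the probability of at least $m$ successes in $N$ trials gives $1-\tilde f=Z^m\tilde q$, where

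$$
\tilde f=\sum_{j<m}\binom NjZ^j(1-Z)^{N-j},\qquad \tilde q=\sum_{j=0}^{N-m}\binom{j+m-1}j(1-Z)^j .
$$

Since $1-Z=(1-\delta)(1-p)$, all Bernstein coefficients of $\tilde q$ are at least one, and $\|\tilde f\|_N\lesssim(1-\delta)^n$. Applying Eq. (B3) $m$ times to $q-\tilde q=(\tilde f-f)/Z^m$ shows that $\|q-\tilde q\|_N\to0$. For large $n$, all coefficients of $q$ in degree $N$ therefore satisfy $q_k\ge1/2$, with either choice of $f$.

**Heralded protocol:** Take the first $f$ and $c_a=\eta_aq/(1+\|f\|_N)$. Equation (5) gives $S=(1-f)/(1+\|f\|_N)$. Thus every $S_k\le1$, and $P_n\le2\|f\|_N\lesssim r^n$.

**Deterministic protocol:** Take $c_a=\eta_aq+f$. Equation (5) gives $S=Z^mq+f=1$. For large $n$, the numbers $c_{a,k}/\eta_a=q_k+f_k/\eta_a$ are at least $1/4$. At fixed $k$, their square roots differ by $O(\|f\|_N)$. Equation (12) then bounds the infidelity by $O(\|f\|_N^2)$, and the first $f$ gives $I_n\lesssim r^{2n}$.

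For the trace distance, insert $\sqrt{xy}=\frac12(x+y)-\frac12(\sqrt x-\sqrt y)^2$ in Eq. (6). This yields

$$
\omega_{ab}=(\sigma^{\otimes m})_{ab}\sqrt{\eta_a\eta_b}\left[\frac{1-f(p)}{Z^m}+\frac{\eta_a^{-1}+\eta_b^{-1}}2f(p)+O(\|f\|_N^2)\right].
$$

There are $4^m$ blocks $(\sigma^{\otimes m})_{ab}$, each of trace norm at most one, and $Z\ge\delta$. The trace distance is therefore $O(|f(p)|+\|f\|_N^2)$. With the second $f$, Eq. (B6) gives $D_n\lesssim e^{-n\alpha_*\tau}$.

## Appendix C: Lower Bound on the Trace Distance

Consider any channel with one output and worst-case trace distance $\epsilon\le1$. Restrict its inputs to the span of the two eigenvectors of $M$ used in Sec. III. Follow it by a channel that maps into the span of their images under $A$ and fixes the states supported there. This increases none of the errors, so we may assume $d=2$ and $A=\operatorname{diag}(\sqrt\delta,1)$.

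An isometric dilation maps $\psi^{\otimes n}$ to $|0\rangle v_0(\psi)+|1\rangle v_1(\psi)$. The environment vectors $v_a$ are homogeneous holomorphic polynomials of degree $n$ in $(\psi_0,\psi_1)$. Define

$$
g=\psi_1v_0-\sqrt\delta\,\psi_0v_1 .
$$

For a unit vector $\psi$, the functional $\langle\chi|=\psi_1\langle0|-\sqrt\delta\,\psi_0\langle1|$ has norm at most one and annihilates the target. The output $\omega$ differs from the target by at most $\epsilon$ in operator norm. Hence

$$
\|g\|^2=\langle\chi|\omega|\chi\rangle\le\epsilon,\qquad |\langle v_a,g\rangle|=|\langle\chi|\omega|a\rangle|\le\epsilon .
$$

Suppose a homogeneous polynomial of degree $\nu$ in real variables, scalar or vector valued, is bounded by $c$ on the unit sphere. Then its derivative in any unit direction is at most $2\nu c$ there. The radial derivative is at most $\nu c$ by Euler's identity. The derivative along a great circle is at most $\nu c$ by Bernstein's inequality for trigonometric polynomials [23].

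We apply this to $g$, of degree $n+1$, and to $\langle v_a,g\rangle$, of degree $2n+1$. The holomorphic derivatives $\partial_j=\partial/\partial\psi_j$ satisfy $\partial_j\langle v_a,g\rangle=\langle v_a,\partial_jg\rangle$, because $v_a$ enters antiholomorphically. Therefore the polynomials

$$
b_0=\frac{\partial_1g}{n+1},\qquad b_1=-\frac{\kappa\,\partial_0g}{n+1}
$$

obey, on the unit sphere,

$$
\|b_a\|\le2\kappa\sqrt\epsilon,\qquad |\langle v_a,b_a\rangle|\le4\kappa\epsilon .\tag{C1}
$$

Euler's identity gives $g=\psi_1b_0-\sqrt\delta\,\psi_0b_1$, so $\psi_1(v_0-b_0)=\sqrt\delta\,\psi_0(v_1-b_1)$. There is thus a vector polynomial $v$, homogeneous of degree $n-1$, with $v_0-b_0=\sqrt\delta\,\psi_0v$ and $v_1-b_1=\psi_1v$. Taking squared norms, with $p=|\psi_1|^2$, we get

$$
1-Z(p)\|v\|^2=\sum_a\big(2\operatorname{Re}\langle v_a,b_a\rangle-\|b_a\|^2\big).
$$

Average this identity over the phase of $\psi_1$. The result is a polynomial $f(p)$ of degree at most $n$ such that $Z$ divides $1-f$. By Eq. (C1), $\max_{[0,1]}|f|\le24\kappa^2\epsilon$.

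To bound its Bernstein coefficients, expand $v_a=\sum_k\binom nk^{1/2}\psi_1^k\psi_0^{n-k}v_{a,k}$, and likewise $b_a$. Then

$$
f_k=\sum_a\big(2\operatorname{Re}\langle v_{a,k},b_{a,k}\rangle-\|b_{a,k}\|^2\big).
$$

Because the dilation is an isometry, $\sum_a\|v_{a,k}\|^2=1$. The phase average of Eq. (C1) gives $\sum_k\beta_{n,k}(p)\|b_{a,k}\|^2\le4\kappa^2\epsilon$. Setting $p=k/n$ yields $\|b_{a,k}\|^2\le4\kappa^2(n+1)\epsilon$. Thus $\|f\|_n\lesssim\sqrt\epsilon$.

At $z=1/r=\cosh\tau$ we have $Z=0$, so $\sum_\ell\hat f_\ell\cosh\ell\tau=1$. Some $\ell=\alpha n$ therefore has $|\hat f_\ell|\ge e^{-\ell\tau}/(n+1)$. The two bounds in Eq. (B4) give

$$
\epsilon\gtrsim e^{-n\alpha\tau}\qquad\text{and}\qquad\epsilon\gtrsim e^{-nG(\alpha)} .
$$

By Eq. (B2), $\epsilon\gtrsim e^{-n\alpha_*\tau}$. This completes the proof of Result 2.

## Appendix D: Sequential Protocols

It suffices to bound the infidelity on pure inputs. For a pure target the trace distance is at least the infidelity, and a heralded protocol can output an arbitrary state when it fails. We reduce to $A=\operatorname{diag}(\sqrt\delta,1)$ as in Appendix C.

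Refine the outcomes so that each continuing outcome has a rank-one effect and each stopping outcome has a single $2\times2$ Kraus matrix $K$. On the unnormalized input $|0\rangle+\zeta|1\rangle$, a history $h$ of continuing outcomes has an amplitude $a_h(\zeta)$ that is a polynomial in $\zeta$. The target is proportional to $|0\rangle+\kappa\zeta|1\rangle$. The component of the output orthogonal to it is $a_hg_K/\sqrt{1+\kappa^2|\zeta|^2}$, where

$$
g_K(\zeta)=K_{10}+(K_{11}-\kappa K_{00})\zeta-\kappa K_{01}\zeta^2 .
$$

On the circle $|\zeta|^2=1/n$ we have $(1+|\zeta|^2)^n\le e$. The worst-case infidelity $\epsilon$ therefore satisfies

$$
e(1+\kappa^2)\,\epsilon\ge\sum_h\sum_{K\text{ after }h}|a_h(\zeta)g_K(\zeta)|^2 .\tag{D1}
$$

Let $\mathcal M$ denote the geometric mean of the modulus on this circle. The mean of $|a_hg_K|^2$ is at least $\mathcal M(a_h)^2\mathcal M(g_K)^2$. Jensen's formula gives $|a_h(0)|\le\mathcal M(a_h)$. Combined with Vieta's formulas for $g_K$, it also gives $|K_{10}|\le\mathcal M(g_K)$ and $|K_{11}-\kappa K_{00}|\le2\sqrt n\,\mathcal M(g_K)$. Averaging Eq. (D1), we obtain

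$$
5e(1+\kappa^2)\,n\,\epsilon\ge\sum_h|a_h(0)|^2\nu_h,\qquad \nu_h=\sum_{K\text{ after }h}\big(|K_{10}|^2+|K_{11}-\kappa K_{00}|^2\big).\tag{D2}
$$

On the input $|0\rangle$, the history $h$ has probability $|a_h(0)|^2$. The protocol then stops with probability $t_h=\sum_K(|K_{00}|^2+|K_{10}|^2)$. Since $\sum_K|K_{11}|^2\le1$, the triangle inequality gives $\sqrt{t_h}\le\sqrt\delta+\sqrt{\nu_h}$. With $x=(1-\delta)/(2n)$, it follows that

$$
t_h\le\delta+x+(1+\delta/x)\,\nu_h .
$$

Let $\pi_j$ be the probability of reaching round $j$ on this input. Then $\pi_1=1$, $\pi_{n+1}=0$, and

$$
\pi_{j+1}\ge(1-\delta-x)\pi_j-(1+\delta/x)\sum_{h\text{ of length }j-1}|a_h(0)|^2\nu_h .
$$

Iterating gives

$$
(1+\delta/x)\sum_h|a_h(0)|^2\nu_h\ge(1-\delta-x)^n\ge\tfrac12(1-\delta)^n .
$$

Since $1+\delta/x=O(n)$, Eq. (D2) proves Result 3.

## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

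[2] K. Kawabata, Y. Ashida, and M. Ueda, Phys. Rev. Lett. **119**, 190401 (2017).

[3] J. Wen, G. Qin, C. Zheng, S. Wei, X. Kong, T. Xin, and G. Long, arXiv:1906.05073; npj Quantum Inf. **6**, 28 (2020).

[4] L. Ding *et al.*, arXiv:2107.12635.

[5] J. Bian *et al.*, arXiv:2203.01486.

[6] C. Zheng, EPL **126**, 30005 (2019).

[7] H. Terashima and M. Ueda, Int. J. Quantum Inf. **3**, 633 (2005).

[8] U. Günther and B. F. Samsonov, Phys. Rev. Lett. **101**, 230404 (2008).

[9] D. An, J.-P. Liu, and L. Lin, Phys. Rev. Lett. **131**, 150603 (2023).

[10] D. W. Berry, A. Rawat, S. Simon, and G. H. Low, arXiv:2610.02939.

[11] S. W. Yan, arXiv:2608.26082.

[12] T. Schwartzman, T. V. Zache, H. Pichler, and H. R. Sadeghpour, arXiv:2603.11208.

[13] J. Jiang, J. Zhang, and X. Sun, arXiv:1712.09817.

[14] F. Hoch, T. Giordani, G. Carvacho, N. Spagnolo, and F. Sciarrino, arXiv:2512.10810.

[15] R. Uzdin and O. Gat, arXiv:1309.2620; S. Croke, Phys. Rev. A **91**, 052113 (2015).

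[16] D. An, J.-P. Liu, D. Wang, and Q. Zhao, arXiv:2211.05246.

[17] G. Deligiannidis, A. Doucet, and S. Rubenthaler, arXiv:2001.09188; S. Shin, J. Pang, and K.-S. Jun, arXiv:2609.34639.

[18] Ş. Nacu and Y. Peres, Ann. Appl. Probab. **15**, 93 (2005).

[19] G. H. Golub and R. S. Varga, Numer. Math. **3**, 147 (1961).

[20] I. D. Ivanovic, Phys. Lett. A **123**, 257 (1987); D. Dieks, *ibid.* **126**, 303 (1988); A. Peres, *ibid.* **128**, 19 (1988).

[21] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).

[22] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 7.4.

[23] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).
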